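\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title[Embedding dimension of tropical moduli spaces]
{The embedding dimension of moduli spaces of rational tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least $N$ for which the moduli space of rational tropical
curves with $n$ marked points is a simply balanced complex in $\R^N$, with the
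edge lengths as integer coordinates on its cones, has order $n\log n$.
If the embedding must be an isomorphism in codimension $k$, the order is
$n\log n+k^2$. If weights are allowed, the least $N$ is exactly $2n-6$.
\end{abstract}
\maketitle

Mikhalkin \cite[Theorem 1]{Mi} proved that the moduli space $\MM_{0,n}$ can be
presented as a simply balanced complex in $\R^N$ for some $N$. His coordinates
are the $3\binom n4$ double ratios. The smallest ambient dimension that we know
in the literature is $n(n-3)/2$. It comes from the work of Speyer and Sturmfels
\cite{SS}, Ardila and Klivans \cite{AK}, and Gathmann, Kerber and Markwig
\cite{GKM}.

In this paper we lower the dimension to $n\log_2n+2n$ and prove that this is
optimal up to a constant factor. The lower bound is the main point. Since
$\dim\MM_{0,n}=n-3$, a generic projection to $\R^{2n-6}$ is injective on
$\MM_{0,n}$, and one might expect a theorem of Whitney type, as for faithful
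tropicalizations of curves in $3$-space \cite{BR}, \cite{GJ}. However, there is
an obstruction modulo $2$ to preserving the lattices of the cones, and it
persists up to a dimension of order $n\log n$. We also show that no other
balanced structure on the same cones can do better, because each of them is a
linear image of Mikhalkin's.

\section{Introduction: balanced presentations}
We use the terminology of \cite{Mi}. Throughout, $n\ge4$ and
$[n]=\{1,\dots,n\}$.

A point of $\MM_{0,n}$ is a tree without $2$-valent vertices, with leaves
labelled by $[n]$ and with positive lengths on its bounded edges. We regard the
leaf $n$ as the root. A bounded edge is then recorded by the set
$I\subset[n-1]$ of leaves below it, and $2\le|I|\le n-2$. A combinatorial type
is a family $T$ of such sets in which any two are nested or disjoint. It gives
a closed cone $\sigma_T=\R_{\ge0}^T$ of codimension $n-3-|T|$, and we also call
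$T$ a {\em face}. There are $(2n-5)!!$ faces of codimension $0$, the {\em
facets}. A face of codimension $1$ has a single $4$-valent vertex and lies in
three facets.

A map $\iota:\MM_{0,n}\to\R^N$ that is linear on each cone is determined by the
images $u_I$ of the trees with one bounded edge $I$ of length $1$. If such a
map is injective then it is proper, and hence a topological embedding.

\begin{defn}\label{pres}
A {\em presentation} of $\MM_{0,n}$ in $\R^N$ is an injective map $\iota$,
linear on each cone, with the following two properties.
\begin{itemize}
\item[(i)] For each facet $T$, the vectors $u_I$, $I\in T$, form a basis of a
direct summand of $\Z^N$.
\item[(ii)] If $T\cup\{J_1\}$, $T\cup\{J_2\}$, $T\cup\{J_3\}$ are the facets at
a face $T$ of codimension $1$, then $u_{J_1}+u_{J_2}+u_{J_3}$ lies in the span
of the $u_I$, $I\in T$.
\end{itemize}
\end{defn}

Property (i) says that the edge lengths are integer coordinates on each facet of
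the image. This is unimodularity in the sense of \cite{GRW}. Given (i), property
(ii) is the balancing condition with all weights equal to $1$.

The basic example is the following. Let $\Lambda$ be the free abelian group on
the symbols $e_{ij}=e_{ji}$, where $i\ne j$ are in $[n-1]$, modulo the sum of
all of them. It is a lattice of rank $n(n-3)/2$. For $I\subset[n-1]$ put
$$v_I=\sum_{\{i,j\}\subset I}e_{ij}\in\Lambda,$$
so that $v_{\{i\}}=v_{[n-1]}=0$. For disjoint sets $A,B,C\subset[n-1]$ we have
\begin{equation}\label{rel}
v_{A\cup B}+v_{A\cup C}+v_{B\cup C}=v_A+v_B+v_C+v_{A\cup B\cup C}.
\end{equation}
Let $\iota_0:\MM_{0,n}\to\Lambda\otimes\R$ be the map given by the vectors $v_I$.

The {\em double ratio} of two disjoint pairs $(i,j)$ and $(k,l)$ is the signed
length of the overlap of the paths from $i$ to $j$ and from $k$ to $l$. On the
generator of the ray $I$ it equals $(\delta_i-\delta_j)(\delta_k-\delta_l)$,
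where $\delta$ is the indicator function of $I$. Thus it is the pull-back by
$\iota_0$ of the linear form $x_{ik}-x_{il}-x_{jk}+x_{jl}$, in which a
coordinate with an index $n$ is read as $0$. These forms include all
$x_{ik}-x_{il}$, so they generate the dual lattice $\Lambda^*$. Hence the
embedding of \cite{Mi} is $\iota_0$ followed by an inclusion of $\Lambda$ as a
direct summand. In particular $\iota_0$ is injective, by \cite[Lemma 2.2]{Mi}
or \cite[Theorem 4.2]{SS}.

\begin{defn}
Let $0\le k\le n-3$. A presentation $\iota$ is {\em $k$-faithful} if, for each
face $T$ of codimension at most $k$, every double ratio agrees on the union of
the cones containing $\sigma_T$ with an integer combination of the coordinates
of $\iota$. We denote by $N_k(n)$ the least $N$ for which there is a
$k$-faithful presentation in $\R^N$.
\end{defn}

By (i), every presentation is $0$-faithful. Theorem \ref{rigid} below shows
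that the coordinates of a presentation are integer combinations of double
ratios. So $\iota$ is $k$-faithful exactly when, away from the faces of
codimension greater than $k$, it identifies Mikhalkin's sheaf of regular
functions with that of the image. The parameter $k$ thus runs through the
possible meanings of a tropical embedding, from an injective unimodular map for
$k=0$ to an isomorphism onto the image for $k=n-3$.

As in the proof of \cite[Lemma 2.3]{Mi}, we read ``simply balanced'' as a local
condition along the faces of codimension $1$. It holds if near each of them the
complex is, in suitable integer coordinates,
\begin{equation}\label{local}
Y\times\R^{n-4}\times\{0\}\subset\R^2\times\R^{n-4}\times\R^{N-n+2}.
\end{equation}
Here $Y\cong\MM_{0,4}$ is the union of the rays spanned by $(1,0)$, $(0,1)$ and
$(-1,-1)$.

\section{Moduli spaces and their embedding dimensions}

\begin{theorem}\label{main}
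For all $n\ge4$ and $0\le k\le n-3$ we have
\begin{align*}
N_k(n)&\le n\log_2n+2n+\binom{k+1}2,\\
N_k(n)&\ge\max\left\{\frac1{12}\,n\log_2n-3n,\ \ n-3+\binom{k+1}2\right\}.
\end{align*}
Moreover, $\MM_{0,n}$ has a presentation as a simply balanced complex in $\R^N$
with $N\le n\log_2n+2n$, while every presentation has
$N\ge\frac1{12}n\log_2n-3n$.
\end{theorem}

Thus $N_k(n)$ has order $n\log n+k^2$, uniformly in $k$. The next theorem turns
the problem into one about linear maps.

\begin{theorem}\label{rigid}
Let $\iota:\MM_{0,n}\to\R^N$ be injective and linear on each cone, and suppose
that it satisfies {\rm(ii)}. Then $\iota=\pi\circ\iota_0$ for a unique linear
map $\pi:\Lambda\otimes\R\to\R^N$. If $\iota$ is a presentation then
$\pi(\Lambda)\subset\Z^N$.
\end{theorem}

The logarithm in Theorem \ref{main} is caused by condition (i), as the third
theorem shows.

\begin{theorem}\label{top}
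There is a homomorphism $\pi:\Lambda\to\Z^{2n-6}$ such that $\pi\circ\iota_0$
embeds $\MM_{0,n}$ as a balanced complex with positive integer weights. There is
no continuous injection $\MM_{0,n}\to\R^{2n-7}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rigid} we need only consider the maps $\pi\circ\iota_0$ with
$\pi:\Lambda\to\Z^N$. They all satisfy (ii), by \eqref{rel}. We say that $\pi$
is {\em split} on a sublattice $L$ if it maps $L$ isomorphically onto a direct
summand. Equivalently, the coordinates of $\pi$ generate $L^*$, or again,
$L/pL\to\F_p^N$ is injective for every prime $p$.

For a face $T$, let $\Lambda_T$ be the lattice generated by all $v_I$ such that
$T\cup\{I\}$ is a face. By Lemma \ref{star} below it is a direct summand of
$\Lambda$, so the double ratios generate $\Lambda_T^*$. If $T$ is a facet then
the $v_I$, $I\in T$, form a basis of $\Lambda_T$. Therefore an injective map
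$\pi\circ\iota_0$ is a $k$-faithful presentation if and only if $\pi$ is split
on $\Lambda_T$ for all $T$ of codimension at most $k$. By the same lemma, the
largest rank of these lattices is
$$r=n-3+\binom{k+1}2.$$
In particular $N_k(n)\ge r$.

For the upper bound, note that $(2n-5)!!\le(n-2)^{n-2}$ by the inequality of
arithmetic and geometric means. So there are at most $2^{n-3}n^n$ faces. Put
$$N=r+n-3+\lceil n\log_2n\rceil\le n\log_2n+2n-5+\binom{k+1}2.$$
We apply Lemma \ref{proj} to the lattices $\Lambda_T$ with $T$ of codimension at
most $k$, and to the linear spans of all pairs of facets. These spans have
dimension at most $2n-6\le N$. The resulting map $\pi$ is injective on each of
them, so $\pi\circ\iota_0$ is injective and is a $k$-faithful presentation.

Take $k=1$ here, and let $T,J_1,J_2,J_3$ be as in (ii). The lattice $\Lambda_T$
has rank $n-2$. By \eqref{rel}, the vectors $v_{J_1}$, $v_{J_2}$ and $v_I$,
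$I\in T$, generate it, so they form a basis. Their images extend to a basis of
$\Z^N$, in which the complex has the form \eqref{local} near the interior of the
face $T$. Hence it is simply balanced.

It remains to bound $N$ from below for an arbitrary presentation
$\pi\circ\iota_0$. We may assume $n\ge8$. Let $m$ be the largest even integer
with $2m\le n-1$. For $i,j\in[m]$ and $\sigma\in S_m$ put
$$w_{ij}=\pi(e_{i,m+j})\bmod2,\qquad
c(\sigma)=\sum_{i=1}^mw_{i,\sigma(i)}\in\F_2^N.$$
Let $\tau\in S_m$ have order $2$. To each $2$-cycle $(i\,i')$ of $\tau$ we
attach the sets
$$A=\{i,i'\},\qquad B=\{m+\sigma(i),m+\sigma(i')\},\qquad A\cup B.$$
The contribution of this $2$-cycle to $c(\sigma)+c(\sigma\tau)$ is
$$w_{i,\sigma(i)}+w_{i',\sigma(i')}+w_{i,\sigma(i')}+w_{i',\sigma(i)}
=u_{A\cup B}+u_A+u_B\bmod2.$$
Sets attached to different $2$-cycles are disjoint, so all these sets together
form a face. By (i) their vectors are linearly independent modulo $2$. Thus
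$c(\sigma)\ne c(\sigma\tau)$, and Proposition \ref{label} gives
$N\ge\frac m6\log_2m-4m$. Since $n/4\le(n-4)/2\le m\le n/2$, we get
$$N\ge\frac{n-4}{12}(\log_2n-2)-2n\ge\frac1{12}\,n\log_2n-3n.\qedhere$$
\end{proof}

Here are the two lemmas used above. Proposition \ref{label} is the subject of
Section \ref{inv}.

\begin{lem}\label{star}
If $T$ has codimension $k$ then $\Lambda_T$ is a direct summand of $\Lambda$ of
rank at most $n-3+\binom{k+1}2$. Equality holds if $T$ has a vertex of valence
$k+3$.
\end{lem}
\begin{proof}
Let $p$ be an inner vertex of valence $k_p+3$, and let $I_1,\dots,I_{k_p+2}$ be
the sets of leaves below its descending edges. For $a<b$ consider the vector
$$\sum_{i\in I_a,\ j\in I_b}e_{ij}=v_{I_a\cup I_b}-v_{I_a}-v_{I_b}.$$
It lies in $\Lambda_T$. If $T\cup\{I\}$ is a face then $I$ is a union of some of
the $I_a$ at one vertex, so these vectors, taken over all $p$, generate
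$\Lambda_T$. Their supports partition the set of all pairs in $[n-1]$. Hence in
the free group on the $e_{ij}$ they form a basis of a direct summand, and their
sum is $\sum e_{ij}$. There are $n-2-k$ inner vertices and $\sum k_p=k$. So
$\Lambda_T$ is a direct summand of rank
$$\sum_p\binom{k_p+2}2-1=n-3+\sum_p\binom{k_p+1}2\le n-3+\binom{k+1}2,$$
with equality if some $k_p$ equals $k$.
\end{proof}

\begin{lem}\label{proj}
Let $L_1,\dots,L_F$, $F\ge2$, be direct summands of $\Lambda$ of rank at most
$r$, and let $N\ge r+\log_2F$. Let $\mathcal V$ be a finite set of subspaces of
$\Lambda\otimes\R$ of dimension at most $N$. Then some homomorphism
$\pi:\Lambda\to\Z^N$ is split on every $L_i$ and injective on every
$V\in\mathcal V$.
\end{lem}
\begin{proof}
For a prime $p$ we view $L_i/pL_i$ as a subspace of $\Lambda/p\Lambda$. For
$p\le F$ we use the Gilbert--Varshamov argument. These subspaces contain fewer
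than $Fp^r\le p^N$ non-zero vectors in total, and a random linear map to
$\F_p^N$ kills each of them with probability $p^{-N}$. So some
$\pi_p:\Lambda/p\Lambda\to\F_p^N$ is injective on all of the subspaces.

We choose the coordinates $f_1,\dots,f_N\in\Lambda^*$ of $\pi$ one at a time. We
make them congruent to the coordinates of $\pi_p$ for every $p\le F$, and we
arrange that for each $j$ the map $(f_1,\dots,f_j)$ has
\begin{itemize}
\item[(a)] rank $\min(j,\dim V)$ on every $V\in\mathcal V$ and on every
$V=L_i\otimes\R$;
\item[(b)] rank at least $\min(j-1,\rk L_i)$ on $L_i/pL_i$, for all $i$ and all
$p>F$.
\end{itemize}

Suppose that $f_1,\dots,f_j$ have been chosen. By (a), for all $p>F$ outside a
finite set $P$ the rank on each $L_i/pL_i$ is already $\min(j,\rk L_i)$. These
primes impose no condition on $f_{j+1}$. For $p\in P$, pick a non-zero vector
killed by $f_1,\dots,f_j$ in each $L_i/pL_i$ that contains one. As $F<p$, some
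linear form modulo $p$ vanishes on none of these vectors. If $f_{j+1}$ is
congruent to it then (b) holds for $j+1$ at $p$.

By the Chinese remainder theorem, our congruences define a coset of a subgroup
of finite index in $\Lambda^*$. Condition (a) for $j+1$ excludes finitely many
proper subspaces, and these cannot cover the coset. So $f_{j+1}$ exists.
Finally $N-1\ge r$, so $\pi$ is injective on $L_i/pL_i$ for all $i$ and all $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $u_{\{i\}}=u_{[n-1]}=0$. We claim that the vectors $u_I$ satisfy the
relations \eqref{rel}. Given disjoint non-empty sets $A,B,C\subset[n-1]$, choose
a face $T$ of codimension $1$ whose $4$-valent vertex has $A$, $B$ and $C$ below
its three descending edges. By (ii),
$$s:=u_{A\cup B}+u_{A\cup C}+u_{B\cup C}=\sum_{I\in T}a_Iu_I.$$
We have to show that $a_I=1$ if the edge $I$ meets the $4$-valent vertex, and
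that $a_I=0$ otherwise.

Fix $I\in T$ and let $T'=T\setminus\{I\}$. Let $Z$ be the union of the cones
$\sigma_S$ such that $S\cap T'=\emptyset$ and $S\cup T'$ is a face. The map
$\iota|_Z$ remains injective modulo the span of $\iota(\sigma_{T'})$. Indeed, if
$x,y\in Z$ and $\iota(x)-\iota(y)$ lies in this span, then
$\iota(x+a)=\iota(y+b)$ for some $a,b\in\sigma_{T'}$, whence $x=y$. We now work
modulo this span, where $s\equiv a_Iu_I$.

If $I$ meets the $4$-valent vertex then $T'$ has a $5$-valent vertex, and
$Z\cong\MM_{0,5}$. The induced map on $Z$ satisfies (ii), so $a_I=1$ by
Proposition \ref{five}. Otherwise $T'$ has a second $4$-valent vertex, with
three resolutions $I,I',I''$. Condition (ii) at the faces $T'\cup\{I\}$,
$T'\cup\{I'\}$ and $T'\cup\{I''\}$ shows that $s$ is a multiple of each of
$u_I,u_{I'},u_{I''}$. These vectors span three distinct rays, which cannot lie
on one line. Hence $s\equiv0$ and $a_I=0$. This proves the claim.

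Now take $A$ and $B$ to be singletons. Induction on $|I|$ gives
$u_I=\sum_{\{i,j\}\subset I}u_{\{i,j\}}$ for all non-empty $I\subset[n-1]$. For
$I=[n-1]$ this says that the $u_{\{i,j\}}$ add up to zero. So
$\pi(e_{ij})=u_{\{i,j\}}$ defines the required map, and no other choice is
possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
A generic $\pi:\Lambda\to\Z^{2n-6}$ is injective on the span of any two facets,
so $\pi\circ\iota_0$ is injective. For a face $T$, let $\omega_T$ be the index
of the lattice generated by the $u_I$, $I\in T$, in its saturation. Give each
facet $T$ the weight $\omega_T$. At a face $T$ of codimension $1$, the primitive
normal vector of the facet $T\cup\{J\}$ multiplied by its weight equals
$\omega_Tu_J$ modulo the span of the face. So balancing follows from
\eqref{rel}.

For the second statement, let $d=n-3$ and label the three ends of $Y$ by
$1,2,3$. Attaching leaves $4,\dots,n$ at points $p_4,\dots,p_n\in Y$ defines a
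map $Y^d\to\MM_{0,n}$. It is continuous, since the double ratios depend
continuously on the $p_i$. It is injective, since the leaves $1,2,3,i$ determine
$p_i$. So it suffices to show that no continuous map $f:Y^d\to\R^{2d-1}$ is
injective.

This is a form of the van Kampen--Flores theorem (cf.\ \cite{Ma}, and \cite{TV}
for related results on geometric lattices), and we recall the argument. Let
$\epsilon_1,\epsilon_2,\epsilon_3$ generate the rays of $Y$. The six cones
spanned by $\epsilon_i$ and $-\epsilon_j$, $i\ne j$, form a complete fan. Hence
$Q(a\epsilon_i-b\epsilon_j)=a\epsilon_i$, for $a,b\ge0$, defines a continuous
map $Q:\R^2\to Y$ with $Q(z)-Q(-z)=z$. Apply $Q$ in each factor of $(\R^2)^d$.
By the Borsuk--Ulam theorem, $f(Q(z))=f(Q(-z))$ for some $z\in S^{2d-1}$, while
$Q(z)\ne Q(-z)$.
\end{proof}

\begin{rmk}
The bound $n\log_2n+2n$ is smaller than $n(n-3)/2$ for $n\ge15$. No bound of
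this order can be reached by discarding some of the double ratios. Indeed, for
$n\ge5$ there are $\binom n2$ rays whose edge separates two leaves from the
rest, and each double ratio vanishes on all but four of them. So at least
$n(n-1)/8$ double ratios are needed for injectivity.

Note also that $N_{n-3}(n)=n(n-3)/2$, by Theorem \ref{main} and the example
$\iota_0$. A presentation in a smaller space is therefore never an isomorphism
at the origin, and we do not claim that its image is a matroid fan.
\end{rmk}

Theorem \ref{main} has a counterpart for the complex moduli space $M_{0,n}$. A
morphism $f:M_{0,n}\to(\C^\times)^N$ defines a map $\MM_{0,n}\to\R^N$, linear on
each cone, in which $u_I$ is the vector of orders of the coordinates of $f$
along the boundary divisor $D_I\subset\overline M_{0,n}$. Following \cite{GRW},
we say that $f$ gives a {\em faithful tropicalization} if this map is injective
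and satisfies (i).

\begin{cor}
The least $N$ for which a closed embedding $M_{0,n}\to(\C^\times)^N$ gives a
faithful tropicalization lies between $N_0(n)$ and $N_0(n)+n-2$. In particular
it has order $n\log n$.
\end{cor}
\begin{proof}
Put the point $z_n$ at infinity. Up to constants, the invertible functions on
$M_{0,n}$ are the products $\prod_{i<j<n}(z_i-z_j)^{a_{ij}}$ with
$\sum a_{ij}=0$. Such a product has order $\sum_{\{i,j\}\subset I}a_{ij}$ along
$D_I$. So the maps defined by morphisms $f$ are exactly the $\pi\circ\iota_0$
with $\pi:\Lambda\to\Z^N$. If we normalize $z_1=0$ and $z_2=1$, the $n-2$
functions $z_3,\dots,z_{n-1}$ and $\prod_{i<j<n}(z_i-z_j)$ give a closed
embedding in a torus. Appending them to $f$ preserves faithfulness.
\end{proof}

\begin{rmk}
Theorem \ref{main} gives $N_k(n)\sim k^2/2$ when $k^2/(n\log n)\to\infty$. For
small $k$ it determines only the order of growth. We do not know whether
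$N_0(n)/(n\log_2n)$ converges, or where in $[\frac1{12},1]$ its limit points
lie. Our lower bound exceeds the topological bound $2n-6$ only for very
large~$n$.
\end{rmk}

\section{Involutions and sign matrices}\label{inv}
In this section we prove the combinatorial statement behind the lower bound.

\begin{prop}\label{label}
Let $m$ be even, let $w_{ij}\in\F_2^N$ for $i,j\in[m]$, and put
$c(\sigma)=\sum_iw_{i,\sigma(i)}$. Suppose that $c(\sigma)\ne c(\sigma\tau)$ for
all $\sigma\in S_m$ and all $\tau\in S_m$ of order $2$. Then
$N\ge\frac m6\log_2m-4m$.
\end{prop}

The hypothesis says that in the labelled graph $K_{m,m}$ no non-empty union of
vertex-disjoint $4$-cycles has zero sum. Kane, Lovett and Rao \cite{KLR} studied
labellings in which no single cycle, of any length, has zero sum. They showed
that for those the least $N$ is linear in $m$. The passage to the function $c$
and to characters of $S_m$ follows their paper. The use of a non-negative
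Fourier transform is the principle of Delsarte's bound \cite{De}. To gain the
factor $\log m$ we use the product form of the functions
$(-1)^{\langle y,c(\sigma)\rangle}$, through Hadamard's inequality.

Here the identity counts as an involution, and $t(\tau)$ denotes the number of
$2$-cycles of an involution $\tau$. For $\theta>0$ and $C\subset[m]$ put
$$K_C=\sum_\tau\theta^{t(\tau)}\tau\in\R[S_m],$$
where $\tau$ runs over the involutions of $C$. We write $K_r=K_{[r]}$ for
$0\le r\le m$. For an $m\times m$ matrix $A$ with entries $\pm1$ define
$$\phi_A(\gamma)=\E_{\alpha,\beta}\prod_{i=1}^m
A_{\alpha(i),\beta(i)}\,A_{\alpha(i),\beta\gamma(i)},\qquad\gamma\in S_m,$$
where $\alpha,\beta\in S_m$ are independent and uniformly distributed. We extend
$\phi_A$ linearly to $\R[S_m]$.

\begin{proof}[Proof of Proposition \ref{label}]
There is nothing to prove unless $m\ge2^{24}$. Set $\theta=m^{-2/3}/64$. For
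$y\in\F_2^N$, let $\phi_y$ be the function $\phi_A$ with
$A_{ij}=(-1)^{\langle y,w_{ij}\rangle}$. Then
$$\phi_y(\tau)=\E_{\alpha,\beta}\,
(-1)^{\langle y,\ c(\beta\alpha^{-1})+c(\beta\tau\alpha^{-1})\rangle}.$$
Since $\beta\tau\alpha^{-1}=(\beta\alpha^{-1})(\alpha\tau\alpha^{-1})$, the
hypothesis gives $\sum_y\phi_y(\tau)=0$ whenever $\tau$ has order $2$. Hence
$$\sum_y\sum_{r=0}^m\phi_y(K_r)=(m+1)2^N.$$
By Lemma \ref{pos} below, the inner sum is non-negative for every $y$. We keep
only $y=0$, for which $\phi_0=1$ on $S_m$, and then only the involutions
without fixed points. This gives
$$(m+1)2^N\ge\theta^{m/2}(m-1)!!\ge\left(\frac{\theta m}e\right)^{m/2}
=\left(\frac{m^{1/3}}{64e}\right)^{m/2}.$$
The proposition follows, as $\frac12\log_2(64e)<3.75$ and
$\log_2(m+1)\le m/4$.
\end{proof}

To prove the positivity just used, we decompose $\phi_A$ into irreducible
characters. For a partition $\lambda\vdash r$, let $\ell(\lambda)$ be its number
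of rows. Let $V_\lambda$ be the corresponding irreducible orthogonal
representation of $S_r$, with dimension $d_\lambda$, character $\chi_\lambda$
and central idempotent $P_\lambda\in\R[S_r]$. The element $K_r$ is central in
$\R[S_r]$, so it acts on $V_\lambda$ by a real scalar $\kappa_\lambda$. We show
that $\kappa_\lambda\ge0$ if $\lambda$ has few rows, and that partitions with
many rows carry little weight in $\phi_A$.

Up to normalization, $\kappa_\lambda$ is the value of a Wronskian Hermite
polynomial at an imaginary point, see \cite{BDS}. A crude estimate is enough for
us, and we prove it directly.

\begin{lem}\label{few}
If $\ell(\lambda)\le1/(24\theta)$ then $\kappa_\lambda\ge0$.
\end{lem}
\begin{proof}
We may assume $\ell=\ell(\lambda)\ge1$. Let $G$ be a random Hermitian
$\ell\times\ell$ matrix with density proportional to $e^{-\tr G^2/2\theta}$.
Then $\E(G\otimes G)$ is $\theta$ times the transposition of the two factors. By
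Wick's formula, $\E(1+G)^{\otimes r}=K_r$ as operators on
$(\C^\ell)^{\otimes r}$. Multiply by $P_\lambda$ and take traces. Schur--Weyl
duality gives
$$\E\,s_\lambda(x_1,\dots,x_\ell)=\kappa_\lambda\,s_\lambda(1,\dots,1),$$
where $s_\lambda$ is the Schur polynomial and the $x_a$ are the eigenvalues of
$1+G$. By Weyl's integration formula, $\kappa_\lambda$ is a positive multiple of
\begin{equation}\label{int}
\int_{\R^\ell}s_\lambda(x)\prod_{a<b}(x_a-x_b)^2
\prod_ae^{-(x_a-1)^2/2\theta}\,dx.
\end{equation}

Let $\nu$ be the finite measure whose density is this integrand with
$s_\lambda(x)$ replaced by $s_\lambda(|x_1|,\dots,|x_\ell|)$. The polynomial
$s_\lambda$ is symmetric and has non-negative coefficients. So \eqref{int} is at
least $\nu(\R^\ell)-2\ell\,\nu\{x_1<0\}$.

Fix $x_2,\dots,x_\ell$, let $g(x_1)$ be the density of $\nu$, and put
$q(x)=\prod_{b\ge2}(x-x_b)$. Let $y>0$, $z=4y+3$, and $a_j=\frac12+\frac j\ell$
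for $0\le j<\ell$. The nodes $y+a_j$ lie within distance $z/2$ of $-y$, so
Lagrange interpolation at these nodes gives
$$|q(-y)|\le\sum_{j=0}^{\ell-1}
\frac{(z\ell/2)^{\ell-1}}{j!\,(\ell-1-j)!}\,|q(y+a_j)|
\le e^{z\ell}\max_j|q(y+a_j)|.$$
When $x_1$ moves from $-y$ to $y+a_j$, the Schur factor of $g$ does not
decrease. The Gaussian factor is multiplied by at least $e^{z/8\theta}$, because
$$(y+1)^2-(y+a_j-1)^2\ge(y+1)^2-(y+\tfrac12)^2=z/4.$$
As $1/(8\theta)\ge3\ell$ and $z\ge3$, we obtain
$$g(-y)\le e^{2z\ell-z/8\theta}\sum_jg(y+a_j)\le e^{-3\ell}\sum_jg(y+a_j).$$
Integration over $y,x_2,\dots,x_\ell$ gives
$\nu\{x_1<0\}\le\ell e^{-3\ell}\nu(\R^\ell)$. The lemma follows, since
$2\ell^2e^{-3\ell}<1$.
\end{proof}

Now fix $A$ and write $\phi=\phi_A$. The substitution
$(\alpha,\beta)\mapsto(\alpha\delta,\beta\delta)$, $\delta\in S_m$, shows that
$\phi$ is a class function. So for each $r\le m$ we may write
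$$\phi|_{S_r}=\sum_{\lambda\vdash r}W_\lambda\chi_\lambda.$$
Put $F_\alpha(\beta)=\prod_iA_{\alpha(i),\beta(i)}$, and let $S_m$ act on
functions of $\beta$ by $(\gamma F)(\beta)=F(\beta\gamma)$. Then
$\phi(\gamma)=\E_{\alpha,\beta}\,F_\alpha(\beta)\,(\gamma F_\alpha)(\beta)$. For
a self-adjoint idempotent $P\in\R[S_m]$ it follows that
\begin{equation}\label{sq}
\phi(P)=\E_{\alpha,\beta}\,\big((PF_\alpha)(\beta)\big)^2.
\end{equation}
In particular $W_\lambda d_\lambda=\phi(P_\lambda)\ge0$.

\begin{lem}\label{had}
Let $\lambda\vdash r$ have $\ell\ge1$ rows, and let $\mu\vdash r-\ell$ be
obtained from it by deleting the first column. Then
$$W_\lambda d_\lambda\le\left(\frac{e^3m}{\ell^2}\right)^\ell W_\mu d_\mu.$$
\end{lem}
\begin{proof}
Let $B=[r]\setminus[r-\ell]$, and let
$E=\frac1{\ell!}\sum\operatorname{sgn}(\delta)\,\delta$, where $\delta$ runs
over the permutations of $B$. Then $P_\mu E$ is a self-adjoint idempotent. The
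elements $P_\mu$ and $E$ act on disjoint sets of factors of the product
$F_\alpha$, so
$$(P_\mu EF_\alpha)(\beta)=\pm\frac1{\ell!}\,
\det\big(A_{\alpha(i),\beta(j)}\big)_{i,j\in B}\cdot(P_\mu F_\alpha)(\beta).$$
By Hadamard's inequality the square of the determinant is at most $\ell^\ell$.
Thus \eqref{sq} gives
$$\phi(P_\mu E)\le\frac{\ell^\ell}{\ell!^2}\,\phi(P_\mu)
\le\left(\frac{e^2}\ell\right)^\ell W_\mu d_\mu.$$

By Pieri's rule, $V_\mu\otimes\operatorname{sgn}$ occurs in the restriction of
$V_\lambda$ to $S_{r-\ell}\times S_\ell$, so $\chi_\lambda(P_\mu E)\ge d_\mu$.
All characters are non-negative on an idempotent, hence
$\phi(P_\mu E)\ge W_\lambda d_\mu$. Therefore
$W_\lambda\le(e^2/\ell)^\ell W_\mu$. Finally, Frobenius reciprocity gives
$d_\lambda\le\binom r\ell d_\mu\le(em/\ell)^\ell d_\mu$.
\end{proof}

\begin{lem}\label{pos}
If $m\ge2^{24}$ and $\theta=m^{-2/3}/64$, then $\sum_{r=0}^m\phi_A(K_r)\ge0$ for
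every $m\times m$ matrix $A$ with entries $\pm1$.
\end{lem}
\begin{proof}
Put $K_r^+=\sum_{\lambda\vdash r}|\kappa_\lambda|P_\lambda$. Then
$$\phi(K_r)=\sum_{\lambda\vdash r}W_\lambda d_\lambda\kappa_\lambda,\qquad
\phi(K_r^+)=\sum_{\lambda\vdash r}W_\lambda d_\lambda|\kappa_\lambda|\ge0.$$
Let $\Psi=\max_{0\le r\le m}\phi(K_r^+)$.

Take $\lambda,\mu,\ell$ and $B$ as in Lemma \ref{had}. Separating the $2$-cycles
that meet $B$ from the others, we write
$$K_r=\sum_\tau\theta^{t(\tau)}\,\tau K_{C(\tau)}.$$
Here $\tau$ runs over the involutions of $[r]$ all of whose $2$-cycles meet $B$,
and $C(\tau)$ is the set of fixed points of $\tau$ in $[r-\ell]$. Such a $\tau$
is determined by giving, for each element of $B$, its smaller partner if it has
one. Since $\theta m\ge1$, it follows that
$$\sum_\tau\theta^{t(\tau)}\le(1+\theta m)^\ell\le(2\theta m)^\ell.$$

Let $U\subset V_\lambda$ be an $S_{r-\ell}$-submodule isomorphic to $V_\mu$, and
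let $\Pi$ be the orthogonal projection onto $U$. For $C\subset[r-\ell]$, the
operator $K_C$ is self-adjoint, preserves $U$, and is conjugate to $K_{|C|}$
under $S_{r-\ell}$. So the absolute values of its eigenvalues on $U$ add up to
$\chi_\mu(K^+_{|C|})$. As $\tau$ is orthogonal, computing the trace in an
orthonormal eigenbasis gives $|\tr(\tau K_C\Pi)|\le\chi_\mu(K^+_{|C|})$. Hence
$$|\kappa_\lambda|\,d_\mu=|\tr(K_r\Pi)|
\le\sum_\tau\theta^{t(\tau)}\chi_\mu\big(K^+_{|C(\tau)|}\big).$$

For fixed $r$ and $\ell$ the map $\lambda\mapsto\mu$ is injective. So Lemma
\ref{had} yields
\begin{align*}
\sum_{\lambda\vdash r,\ \ell(\lambda)=\ell}W_\lambda d_\lambda|\kappa_\lambda|
&\le\left(\frac{e^3m}{\ell^2}\right)^\ell\sum_\tau\theta^{t(\tau)}
\sum_{\mu\vdash r-\ell}W_\mu\chi_\mu\big(K^+_{|C(\tau)|}\big)\\
&=\left(\frac{e^3m}{\ell^2}\right)^\ell\sum_\tau\theta^{t(\tau)}
\phi\big(K^+_{|C(\tau)|}\big)\\
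&\le\left(\frac{2e^3\theta m^2}{\ell^2}\right)^\ell\Psi.
\end{align*}

By Lemma \ref{few}, a negative $\kappa_\lambda$ requires
$\ell>1/(24\theta)=\frac83m^{2/3}$. For such $\ell$,
$$\frac{2e^3\theta m^2}{\ell^2}<1152\,e^3\theta^3m^2
=\frac{1152\,e^3}{2^{18}}<\frac18.$$
Summing over these $\ell$, we find that the negative terms of $\phi(K_r)$ have
total absolute value at most $2\cdot2^{-8m^{2/3}}\Psi\le\Psi/(2m+2)$. Therefore
$\phi(K_r)\ge\phi(K_r^+)-\Psi/(m+1)$ for each $r$, and
$$\sum_{r=0}^m\phi(K_r)\ge\sum_{r=0}^m\phi(K_r^+)-\Psi\ge0.\qedhere$$
\end{proof}

\section{Rigidity of $\MM_{0,5}$}
It remains to treat the case to which we reduced Theorem \ref{rigid}. The space
$\MM_{0,5}$ is the cone over the Petersen graph, see \cite[Section 4]{Mi}. A map
that is linear on each cone assigns a vector $u_p$ to each vertex $p$ of this
graph. Condition (ii) says that the vectors at the three neighbours of $p$ add
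up to $a_pu_p$, for some real number $a_p$.

\begin{prop}\label{five}
If such a map is injective and satisfies {\rm(ii)}, then $a_p=1$ for all $p$.
\end{prop}
\begin{proof}
Call the ten vectors $x_i$ and $y_i$, $i\in\Z/5$, so that $x_i$ is adjacent to
$x_{i\pm1}$ and $y_i$, and $y_i$ is adjacent to $y_{i\pm2}$ and $x_i$. Write
(ii) as
\begin{align*}
x_{i-1}+x_{i+1}+y_i&=(1-\alpha_i)x_i,\\
y_{i-2}+y_{i+2}+x_i&=(1-\beta_i)y_i.
\end{align*}
The graph is vertex-transitive, so it suffices to prove that $\alpha_0=0$.

By the first equation, the whole image lies in the span of $x_0,\dots,x_4$. By
Theorem \ref{top} this span has dimension at least $4$. Thus there is at most
one linear relation among the $x_i$, up to a factor. Eliminating the $y_i$ from
the second equation gives the relations
$$\gamma_ix_i+\beta_i(x_{i-1}+x_{i+1})
+\alpha_{i-2}x_{i-2}+\alpha_{i+2}x_{i+2}=0,$$
where $\gamma_i=\alpha_i\beta_i-\alpha_i-\beta_i$. For $i=2$ and $i=3$, their
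coefficients at $x_0,\dots,x_4$ are
$$(\alpha_0,\beta_2,\gamma_2,\beta_2,\alpha_4)\qquad\text{and}\qquad
(\alpha_0,\alpha_1,\beta_3,\gamma_3,\beta_3).$$

Suppose that $\alpha_0\ne0$. Then these two vectors coincide, so
$\beta_2=\alpha_1$ and $\gamma_2=\beta_3=\alpha_4$. We obtain
\begin{gather}
\alpha_0x_0+\alpha_1(x_1+x_3)+\alpha_4(x_2+x_4)=0,\label{r1}\\
\alpha_1\alpha_2-\alpha_1-\alpha_2=\alpha_4.\label{r2}
\end{gather}
Since $x_0\ne0$, one of $\alpha_1$ and $\alpha_4$ is non-zero. After the
reflection $i\mapsto-i$ if necessary, we may assume $\alpha_1\ne0$. The same
argument with all indices increased by one then gives
$$\alpha_1x_1+\alpha_2(x_2+x_4)+\alpha_0(x_3+x_0)=0.$$
This relation has the same non-zero coefficient at $x_0$ as \eqref{r1}, so
$\alpha_1=\alpha_0$ and $\alpha_2=\alpha_4$. Now \eqref{r2} reads
$\alpha_1\alpha_2=\alpha_1+2\alpha_2$, which forces $\alpha_2\ne0$.

We may therefore repeat the argument with $(\alpha_1,\alpha_2)$ in place of
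$(\alpha_0,\alpha_1)$, and so on around the cycle. It follows that all
$\alpha_i$ are equal. By \eqref{r2} their common value is $3$, and by \eqref{r1}
we have $\sum x_i=0$. Hence
$$x_0+y_0=-x_0-x_1-x_4=x_2+x_3.$$
So interior points of two different quadrants have the same image. This
contradicts injectivity.
\end{proof}

\end{document}
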